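# Sharp Risk Bounds for 2D Total Variation Denoising at an Arbitrary Image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two dimensional Total Variation Denoising (TVD) is known to adapt to images made of a few axis aligned rectangles. We bound its risk from both sides at an arbitrary nonconstant image, in terms of three explicit features of the jump set. The bounds hold for the constrained estimator and for the whole range of the penalized estimator, and they differ only by a logarithmic factor on the number of corners. For $k$ rectangles of bounded aspect ratio and $N$ pixels they give the exact worst case order $(k/N)^{3/4}$, with no logarithmic factor. We also show that the remaining factor cannot be removed by any formula in the three features. As a byproduct, the cone of bimonotone $n\times n$ matrices has statistical dimension of order $(\log n)^{7/2}$.

## 1. Introduction

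Total variation denoising goes back to Rudin, Osher and Fatemi (1992). We study it in the model $y=\theta^*+\sigma Z$. Here $\theta^*$ is a real function on the grid $L_n=[n]^2$, $n\ge2$, and $Z$ has independent standard Gaussian entries. Put $N=n^2$. Orient the grid edges in the direction of increasing coordinates, let $D_e\theta$ be the increment of $\theta$ along $e$, and set $\mathrm{TV}(\theta)=\sum_e|D_e\theta|$. The constrained and penalized estimators are

$$\hat\theta_V=\operatorname*{argmin}_{\mathrm{TV}(\theta)\le V}\|y-\theta\|^2,\qquad \hat\theta^\lambda=\operatorname*{argmin}_{\theta}\ \tfrac12\|y-\theta\|^2+\sigma\lambda\,\mathrm{TV}(\theta).$$

We write $\mathrm{MSE}(\hat\theta,\theta^*)=N^{-1}\mathbb E\|\hat\theta-\theta^*\|^2$ and $V^*=\mathrm{TV}(\theta^*)$.

### 1.1 Background and Motivation

In one dimension, well tuned TVD estimates a signal with $k$ long constant pieces at a nearly parametric rate (Dalalyan et al., 2017; Guntuboyina et al., 2020). In two dimensions, Hütter and Rigollet (2016) obtained the bound $\sigma^2\|D\theta^*\|_0(\log n)^2/N$, which is at least of order $N^{-1/2}$ for an image split into two halves. Chatterjee and Goswami (2021, Theorem 2.2) showed that more is true. If $\theta^*$ has $k$ rectangular level sets of bounded aspect ratio, then

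$$\mathrm{MSE}(\hat\theta_V,\theta^*)\le C\Big[\frac{(V-V^*)^2}{N}+\sigma^2(\log en)^9\,\frac{k^{5/4}}{N^{3/4}}\Big].\tag{1.1}$$

They also proved that the exponent of $N$ is optimal. Recently Zhang (2026) obtained $\sigma^2(k/N)^{3/4}$, up to logarithmic factors, for the penalized estimator, with a lower bound of the same power on regular square partitions. Two questions remain.

*Q1: Are any logarithmic factors needed in the rate $(k/N)^{3/4}$?*

*Q2: Without any assumption of rectangular structure, which features of a given image determine the risk of TVD?*

Section 2 states our answers and Section 3 compares them with earlier work. Section 4 contains two estimates for Gaussian noise. Sections 5–7 contain the main proofs, and Section 8 is an appendix.

**Instructions for the reader.** Total variation is never normalized. The constants $c,C$, and those implicit in $\lesssim,\gtrsim,\asymp$, are universal. We put $\operatorname{Log}x=\max(1,\log x)$ and $Z(S)=\sum_{p\in S}Z_p$. An $a\times b$ rectangle has $a$ columns and $b$ rows.

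## 2. Main Results

Fix a nonconstant image $\theta$. An edge is a *jump* if $s_e:=\operatorname{sgn}(D_e\theta)\ne0$. A *run* is a maximal string of consecutive pixels, in one row or one column, on which $\theta$ is constant. For a run $I$, let $s^-(I)$ and $s^+(I)$ be the signs of the edges entering and leaving it, taken to be $0$ at the border of the grid. Our three features are:

- the **perimeter** $P$, which is the number of jumps;
- the number $K$ of **corners**, meaning $2\times2$ blocks that contain both a horizontal and a vertical jump edge;
- the **bias coefficient**
$$A=\sum_{\text{runs }I}\frac{(s^+(I)-s^-(I))^2}{|I|}.$$

A run contributes $4/|I|$ to $A$ if it is a peak or a valley between two jumps, and nothing if it is a step of a staircase. We always have $K\le P$ and $2\le A\le4P\le8N$ (see Lemma 8.2). Set

$$\Phi=\sqrt{AP}+A\operatorname{Log}^{3/2}(N/A),\qquad K^+=K\operatorname{Log}^{7/2}(P/K),$$

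with $K^+=0$ if $K=0$. In Theorems 2.1, 2.2 and 2.5 these quantities refer to $\theta^*$.

### 2.1 Constrained TVD

**Theorem 2.1.** *For every nonconstant $\theta^*$ and all $\sigma,V>0$,*

$$\mathrm{MSE}(\hat\theta_V,\theta^*)\lesssim\frac{(V-V^*)^2}{N}+\frac{\sigma^2}{N}(\Phi+K^+).$$

*Moreover,*

$$\lim_{\sigma\to0}\frac1{\sigma^2}\mathrm{MSE}(\hat\theta_{V^*},\theta^*)\gtrsim\frac{\Phi+K}{N}.$$

**Remark.** Since $K^+\lesssim\sqrt{KP}$, the bounds agree up to constants when $K\lesssim A$. They also agree when $K\asymp P$. This settles all the following indicator images. The last column is the order of the limit in Theorem 2.1.

| $\theta^*$ is the indicator of | $A$ | $P$ | $K$ | risk |
|---|---|---|---|---|
| one pixel | $\asymp1$ | $\asymp1$ | $\asymp1$ | $(\log N)^{3/2}/N$ |
| a fixed finite union of axis aligned rectangles | $\asymp1$ | $\asymp n$ | $\lesssim1$ | $N^{-3/4}$ |
| the triangle $\{i+j>n\}$ | $\asymp\log n$ | $\asymp n$ | $\asymp n$ | $N^{-1/2}$ |
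| the last column | $\asymp n$ | $n$ | $0$ | $(\log N)^{3/2}N^{-1/2}$ |

### 2.2 Penalized TVD

**Theorem 2.2.** *For every nonconstant $\theta^*$, every $\lambda\ge1$ and every $\sigma>0$,*

$$\mathrm{MSE}(\hat\theta^\lambda,\theta^*)\lesssim\frac{\sigma^2}N\Big(\lambda^2A+\frac P{\lambda^2}+K^++Ne^{-c\lambda^{4/3}}\Big).$$

*Moreover,*

$$\lim_{\sigma\to0}\frac1{\sigma^2}\mathrm{MSE}(\hat\theta^\lambda,\theta^*)\gtrsim\frac1N\Big(\lambda^2A+\frac P{\lambda^2}+K+Ne^{-C\lambda^{4/3}}\Big).$$

### 2.3 The exact rate on rectangles

Let $\Theta(k,\rho)$ be the set of nonconstant images that are constant on each member of some partition of $L_n$ into at most $k$ rectangles of aspect ratio at most $\rho$.

**Theorem 2.3.** *Let $\rho k\le N$ and $\lambda_*=(N/\rho k)^{1/8}$. For every $\theta^*\in\Theta(k,\rho)$,*

$$\mathrm{MSE}(\hat\theta_V,\theta^*)\lesssim\frac{(V-V^*)^2}N+\sigma^2\Big(\frac{\rho k}N\Big)^{3/4},\qquad\mathrm{MSE}(\hat\theta^{\lambda_*},\theta^*)\lesssim\sigma^2\Big(\frac{\rho k}N\Big)^{3/4}.$$

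*If $4\le\rho\le2k$, then for every $\sigma>0$ and $\lambda\ge1$,*

$$\sup_{\Theta(k,\rho)}\mathrm{MSE}(\hat\theta_{V^*},\theta^*)\gtrsim\sigma^2\Big(\frac{\rho k}N\Big)^{3/4},\qquad\sup_{\Theta(k,\rho)}\mathrm{MSE}(\hat\theta^{\lambda},\theta^*)\gtrsim\sigma^2\Big(\frac{\rho k}N\Big)^{3/4}\Big(\frac{\lambda^2}{\lambda_*^2}+\frac{\lambda_*^2}{\lambda^2}\Big).$$

Thus no logarithm is needed, and among $\lambda\ge1$ only $\lambda\asymp\lambda_*$ attains the rate.

### 2.4 Impossibility of closing the gap with three features

For a closed convex cone $T$, let $\delta(T)=\mathbb E\|\Pi_TZ\|^2$ be its statistical dimension (Amelunxen et al., 2014). Let $\mathcal M_w$ be the cone of $w\times w$ matrices that are nondecreasing in both coordinates.

**Theorem 2.4.** *(a) For $n=w^2$ with $w\ge4$, there are two images with identical $(A,P,K)$ for which the limit in Theorem 2.1 has order $w^2/N$ and $w^2(\log w)^{7/2}/N$ respectively. The first attains the lower bound of that theorem and the second attains the upper bound.*

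*(b) For all $w\ge2$, $\delta(\mathcal M_w)\asymp(\log w)^{7/2}$.*

### 2.5 Data driven tuning

Suppose $\sigma$ is known. Draw an independent copy $Z'$ of $Z$ and put $y^\pm=y\pm\sigma Z'$. For integers $0\le j\le\log_2N$, let $\hat\theta_{(j)}$ be the penalized estimator computed from $y^+$, with noise level $\sqrt2\sigma$ and $\lambda=2^j$. Let $\tilde\theta$ be the one closest to $y^-$. This way of splitting the noise is standard (see Nemirovski, 2000).

**Theorem 2.5.** *For every nonconstant $\theta^*$, $\mathrm{MSE}(\tilde\theta,\theta^*)\lesssim\sigma^2(\Phi+K^+)/N$. In particular, $\tilde\theta$ attains the rate of Theorem 2.3 without knowledge of $k$, $\rho$ or $V^*$.*

### 2.6 Statistical dimension bounds

The directional derivative of TV at $\theta$ is the sublinear function

$$F(h)=\sum_{e\text{ jump}}s_eD_eh+\sum_{e\text{ not a jump}}|D_eh|,$$

and the tangent cone of the TV ball at $\theta$ is $T=\{F\le0\}$. Define

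$$d=\sup_{h\in T,\,\|h\|\le1}\langle Z,h\rangle,\qquad d_\lambda=\sup_{\|h\|\le1}\big(\langle Z,h\rangle-\lambda F(h)\big).$$

These equal $\|\Pi_TZ\|$ and $\operatorname{dist}(Z,\lambda\,\partial\mathrm{TV}(\theta))$ respectively. Put $\delta=\mathbb Ed^2$ and $\delta_\lambda=\mathbb Ed_\lambda^2$. Clearly $\delta\le\delta_\lambda$. Our theorems rest on two propositions.

**Proposition 2.6.** *For nonconstant $\theta$ and $\lambda\ge1$,*

$$\delta\gtrsim\Phi+K,\qquad\delta_\lambda\gtrsim\lambda^2A+P/\lambda^2+K+Ne^{-C\lambda^{4/3}}.$$

For the upper bound, identify a corner with the first pixel of its block. Let $K_{a,b}$ be the least number of $a\times b$ rectangles that cover all corners. Summing over powers of two $a,b\le n$, define

$$W=\sum_{a,b}\min\Big(K_{a,b},\frac P{a\vee b}\Big)\operatorname{Log}^{3/2}(a\wedge b).$$

Since $K_{a,b}\le K$, we have $W\lesssim\sum_b\min(K,P/b)\operatorname{Log}^{5/2}b\lesssim K^+$.

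**Proposition 2.7.** *For nonconstant $\theta$ and $\lambda\ge1$,*

$$\delta_\lambda\lesssim\lambda^2A+P/\lambda^2+W+Ne^{-c\lambda^{4/3}}.$$

Taking $\lambda\asymp\lambda^\circ:=(P/A)^{1/4}+C\operatorname{Log}^{3/4}(N/A)$ with $\lambda\ge\lambda^\circ$ and $C$ large, we get

$$\delta\le\delta_\lambda\lesssim\Phi+W.\tag{2.1}$$

## 3. Comparison with existing results and discussions

### 3.1 Comparison with Chatterjee and Goswami (2021)

Theorem 2.3 replaces $(\log en)^9k^{5/4}$ in (1.1) by $k^{3/4}$, and Theorem 2.1 removes the structural hypotheses altogether. Their lower bounds for the two halves and for the triangle turn out to be sharp up to constants. We borrow from them the reduction to the tangent cone and the test directions supported on short segments along a jump. Our upper bound uses a different argument, without their subspace covers.

### 3.2 Comparison with Zhang (2026)

This is the closest work. The power $(k/N)^{3/4}$ for the penalized estimator, and its optimality on square partitions, are due to Zhang, who also reports an earlier announcement by van de Geer for two rectangles. His bounds come from elementwise estimates that are uniform over the values outside a constant square. They carry logarithmic factors, as does his choice $\lambda\asymp(\log N)^{5/4}(N/k)^{1/8}$.

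We remove these factors, and we give two sided bounds at each individual image, rectangular or not. Zhang also brought the estimate of Ding and Wirth (2023) to this problem, in a direction dependent form; Lemma 4.1 is a variant of that idea. His elementwise results do not follow from ours.

### 3.3 Bivariate isotonic regression

Chatterjee, Guntuboyina and Sen (2018) proved $\delta(\mathcal M_w)\lesssim(\log w)^8$, and Han et al. (2019) proved $\delta(\mathcal M_w)\gtrsim(\log w)^2$. We know of no earlier determination of the exponent.

### 3.4 What is not proved

When $K^+\gg\Phi+K$, we determine the risk only up to a factor $\operatorname{Log}^{7/2}(P/K)$. By Theorem 2.4, an exact answer there must use the positions of the corners, and we do not have one. The lower bounds at a fixed image concern the low noise limit. Theorem 2.5 requires $\sigma$ to be known.

## 4. Two estimates for the noise on a rectangle

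Besides standard Gaussian inequalities, we use the following result of Ding and Wirth (2023). It descends from the matching theorem of Leighton and Shor (1989). Let $\partial S$ denote the edge boundary of $S$ in $\mathbb Z^2$. For independent standard Gaussians on $\mathbb Z^2$ and $m\ge3$,

$$\mathbb E\max\Big\{\frac{Z(S)}{|\partial S|}:\ 0\in S\subset[-m,m]^2,\ S\text{ connected}\Big\}\le C(\log m)^{3/4}.\tag{4.1}$$

Write $\mathrm{TV}_1(h;R)$ and $\mathrm{TV}_2(h;R)$ for the variation of $h$ over the horizontal and the vertical edges inside $R$. A subscript $R$ restricts a norm or an inner product to $R$.

**Lemma 4.1.** *There is a universal $C_0\ge1$ with the following property. Put $\mu(a)=C_0\operatorname{Log}^{3/4}a$. For each $a\times b$ rectangle $R$, with $\mu_R=\mu(a\wedge b)$, there is a random variable $\eta_R\ge0$ with $\mathbb E\eta_R^2\le1$ such that, for all $h$,*

$$\langle Z,h\rangle_R\le\mu_R\Big(\sqrt{\tfrac ab}\,\mathrm{TV}_1(h;R)+\sqrt{\tfrac ba}\,\mathrm{TV}_2(h;R)\Big)+(\mu_R+\eta_R)\|h\|_R.$$

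*Proof.* Let $\xi=\max|Z(S)|/|\partial S|$ over nonempty $S\subset[a]^2$. The maximum is attained at a connected set, so $\xi$ is bounded by the largest of $2a^2$ translated or negated copies of the maximum in (4.1). Each copy is a $1$-Lipschitz function of $Z$, because $|S|\le|\partial S|^2$. Gaussian concentration gives $\mathbb E\xi\lesssim\operatorname{Log}^{3/4}a$.

Let $T_1(g),T_2(g)$ be the horizontal and vertical variations on $\mathbb Z^2$ of $g$ extended by zero. Integrating over level sets gives $\langle Z,g\rangle\le\xi\,(T_1(g)+T_2(g))$ for $g$ supported in $[a]^2$.

Now assume $a\le b$, put $r=\lceil b/a\rceil$, and extend $h|_R$ by zero to an $a\times ra$ rectangle carrying independent Gaussians. Divide this rectangle into $a^2$ vertical cells of $r$ pixels. The array $\tilde h$ of cell means satisfies $T_1(\tilde h)\le T_1(h)/r$ and $T_2(\tilde h)\le T_2(h)$. The cell sums of $Z$ are independent with variance $r$. So the cell means contribute at most $\xi\,(r^{-1/2}T_1(h)+r^{1/2}T_2(h))$ to $\langle Z,h\rangle$, with $\xi$ computed from the normalized cell sums.

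By summation by parts, the remainder is at most $\xi'T_2(h)$, where $\xi'$ is the largest absolute partial sum of the centered noise in any cell. Lévy's maximal inequality and a union bound give $\mathbb E\xi'\lesssim\sqrt{r\operatorname{Log}a}$.

An end value of a row is bounded by the variation of the row plus its mean absolute value. Hence

$$T_1(h)\le3\mathrm{TV}_1(h;R)+2\sqrt{b/a}\,\|h\|_R,$$

and symmetrically for $T_2$.

By Markov's inequality, for $C_0$ large, the asserted inequality with $\eta_R=0$ holds for all $h$ on a closed set of values of $Z|_R$ of probability at least $1/2$. Let $\eta_R$ be the distance from $Z|_R$ to this set. The inequality then always holds. Gaussian isoperimetry gives $\mathbb P(\eta_R>t)\le\mathbb P(N(0,1)>t)$, so $\mathbb E\eta_R^2\le1$. ∎

A subset of a rectangle is a *lower set* if it is closed under decreasing either coordinate within the rectangle. The next lemma is a Gaussian form of the lower bound for up-right matching (Shor, 1986). The construction with tents goes back to Ajtai, Komlós and Tusnády (1984).

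**Lemma 4.2.** *In an $a\times b$ rectangle,*

$$\mathbb E\max_{S\text{ lower set}}Z(S)\gtrsim\sqrt{ab}\,\operatorname{Log}^{3/4}(a\wedge b).$$

*Proof.* If $a\wedge b<8$, use the empty set and the whole rectangle. Otherwise let $r\ge1$ be maximal such that $w=4^r$ and $m=\lceil\sqrt{2r}\rceil$ satisfy $mw\le a\wedge b$. Then $r\asymp\operatorname{Log}(a\wedge b)$. Group the pixels into blocks of size $\lfloor a/w\rfloor\times\lfloor b/mw\rfloor$. It suffices to prove the lower bound $crw$ on a $w\times mw$ rectangle, since $rw\sqrt{ab/(mw^2)}\asymp r^{3/4}\sqrt{ab}$.

Consider the $4$-adic intervals $v\subset[0,w]$ of lengths $|v|=w,w/4,\dots,4$. Let $\Lambda_v(x)$ be the distance from $x$ to the complement of $v$, so that $\sum_{x\in\mathbb Z}\Lambda_v(x)=|v|^2/4$. A *configuration* $\epsilon$ assigns values to these intervals from the top down. If the slope of $\sum_{u\supsetneq v}\epsilon_u\Lambda_u$ on $v$ has absolute value less than $m$, then $v$ is *active* and $\epsilon_v\in\{\pm1\}$. Otherwise $\epsilon_v=0$. The function

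$$g_\epsilon(x)=m(w-x)+\sum_v\epsilon_v\Lambda_v(x)$$

is nonincreasing and takes values in $\{0,\dots,mw\}$ at the integers. Let $X_\epsilon$ be the sum of $Z$ over the lower set $\{(i,j):j\le g_\epsilon(i)\}$.

Let $\mathcal V$ be the set of maximal intervals on which two configurations $\epsilon,\epsilon'$ differ. Each $v\in\mathcal V$ is active in both, with opposite signs. As $\sum_{u\subsetneq v}|u|^2\le|v|^2/3$,

$$\mathbb E(X_\epsilon-X_{\epsilon'})^2=\sum_i|g_\epsilon(i)-g_{\epsilon'}(i)|\ge\sum_{v\in\mathcal V}\Big(\frac{|v|^2}2-\frac{|v|^2}6\Big)=\frac13\sum_{v\in\mathcal V}|v|^2.$$

Take independent standard Gaussians $G(v,(\epsilon_u)_{u\supseteq v})$, indexed by an interval together with its history, and put

$$Y_\epsilon=8^{-1/2}\sum_{v\text{ active}}|v|\,G(v,(\epsilon_u)_{u\supseteq v}).$$

Then $\mathbb E(Y_\epsilon-Y_{\epsilon'})^2\le\frac14\sum_{v\in\mathcal V}\sum_{u\subseteq v}|u|^2\le\frac13\sum_{v\in\mathcal V}|v|^2$. The Sudakov–Fernique inequality gives $\mathbb E\max X_\epsilon\ge\mathbb E\max Y_\epsilon$.

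Choose the signs from the top down, always taking the one with the larger $G$. Each active $v$ gains $|v|/\sqrt{8\pi}$ in conditional expectation. Along a nested chain of intervals, the slope is a simple random walk stopped at $\pm m$. By Kolmogorov's inequality, each $v$ is active with probability at least $1-r/m^2\ge1/2$. Summing over the $r$ levels gives $\mathbb E\max Y_\epsilon\gtrsim rw$. ∎

## 5. Proofs of the theorems

The link between risk and statistical dimension is due to Oymak and Hassibi (2016) and Bellec (2018). We include the short argument.

**Lemma 5.1.** *For any nonconstant $\theta$, and $V=\mathrm{TV}(\theta)$,*

$$\mathbb E\|\hat\theta_V-\theta^*\|^2\le\|\theta-\theta^*\|^2+\sigma^2\delta(\theta),\qquad\mathbb E\|\hat\theta^\lambda-\theta^*\|^2\le\|\theta-\theta^*\|^2+\sigma^2\delta_\lambda(\theta).$$

*When $\theta=\theta^*$, the left sides divided by $\sigma^2$ tend to $\delta$ and $\delta_\lambda$ as $\sigma\to0$.*

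*Proof.* Let $h=\hat\theta^\lambda-\theta$. Optimality and convexity give

$$\langle y-\hat\theta^\lambda,h\rangle\ge\sigma\lambda\big(\mathrm{TV}(\hat\theta^\lambda)-\mathrm{TV}(\theta)\big)\ge\sigma\lambda F(h).$$

Hence $\langle\hat\theta^\lambda-\theta^*,h\rangle\le\sigma d_\lambda\|h\|$. Twice the left side equals $\|\hat\theta^\lambda-\theta^*\|^2+\|h\|^2-\|\theta-\theta^*\|^2$, and the bound follows. For $h=\hat\theta_V-\theta$, use instead $h\in T$ and $\langle y-\hat\theta_V,h\rangle\ge0$.

Finally, $\mathrm{TV}(\theta^*+g)=V^*+F(g)$ for small $g$. So for fixed $Z$ and small $\sigma$, the two errors divided by $\sigma$ equal $\Pi_TZ$ and $Z-\Pi_{\lambda\partial\mathrm{TV}(\theta^*)}Z$. Fatou's lemma finishes the proof. ∎

*Proof of Theorems 2.1 and 2.2.* Theorem 2.2 and the lower bound in Theorem 2.1 follow from Lemma 5.1 and the two propositions. For the remaining bound, let $\bar\theta^*$ be the mean of $\theta^*$ and take $\theta=\bar\theta^*+(V/V^*)(\theta^*-\bar\theta^*)$. This image has the same signs $s_e$ as $\theta^*$. The discrete Sobolev inequality $\|\theta^*-\bar\theta^*\|\le3V^*$ of Chatterjee and Goswami (2021) gives $\|\theta-\theta^*\|\le3|V-V^*|$. Now use (2.1). ∎

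*Proof of Theorem 2.3.* Let the rectangles have sizes $a_i\times b_i$. Every run is a union of rows, or of columns, of these rectangles. Therefore

$$A\le4\sum_i\Big(\frac{a_i}{b_i}+\frac{b_i}{a_i}\Big)\le8\rho k,\qquad P\le\sum_i(a_i+b_i)\le2\sqrt{\rho kN}.$$

By Lemma 8.1(b), every corner has a pixel that is a vertex of its rectangle, pointing into the block. So $K\le4k$. Using $W\lesssim\sqrt{KP}$ and $e^{-c\lambda^{4/3}}\lesssim\lambda^{-6}$ in Proposition 2.7, we obtain $\delta\le\delta_{\lambda_*}\lesssim(\rho k)^{3/4}N^{1/4}$. The upper bounds follow as in the previous proof.

For the lower bounds, put $t=\lfloor\rho/2\rfloor$ and $q=\lfloor\sqrt{k/t}\rfloor$. Take a checkerboard with $tq$ nearly equal column groups and $q$ nearly equal row groups. It has at most $k$ cells, of aspect ratio at most $2t$. Since $tq\asymp\sqrt{\rho k}$, it has $A\gtrsim\rho k$ and $P\gtrsim\sqrt{\rho kN}$. Apply the lower bounds of Theorems 2.1 and 2.2. Letting the contrast grow at fixed $\sigma$ is equivalent to letting $\sigma\to0$. ∎

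*Proof of Theorem 2.4.* We first bound $\delta(\mathcal M_w)$ from below. Let $J=\lfloor\log_2w\rfloor$. For $0\le i,j<J$, let $S_{ij}$ be the maximizer in Lemma 4.2 for the box $(2^i,2^{i+1}]\times(2^j,2^{j+1}]$. Add to it all pixels of $[2^{i+1}]\times[2^{j+1}]$ outside that box. The result $S'_{ij}$ is a lower set of $[w]^2$, and the added part is deterministic. Thus $h=\sum_{i,j}2^{-(i+j)/2}\mathbf 1_{S'_{ij}}$ lies in $-\mathcal M_w$, and

$$\mathbb E\langle Z,h\rangle\gtrsim\sum_{i,j}\operatorname{Log}^{3/4}(2^{i\wedge j})\gtrsim J^{11/4},\qquad\|h\|^2\le4\sum_{i,j,i',j'}2^{-(|i-i'|+|j-j'|)/2}\lesssim J^2.$$

Hence $\delta(\mathcal M_w)\gtrsim J^{7/2}$.

Now let $n=w^2$. For $\Gamma\subset[n-1]$, put $g(i)=|\Gamma\cap[1,i)|$ and $\theta(i,j)=g(i)+g(j)$. Consider

$$\Gamma_1=\{w,w+1,\dots,2w-3\}\cup\{(w-1)w\},\qquad\Gamma_2=\{w,2w,\dots,(w-1)w\}.$$

Both images have $A=4w$, $P=2n(w-1)$ and $K=(w-1)^2$. So $\Phi\asymp K\asymp w^2$ and $K^+\asymp w^2(\log w)^{7/2}$.

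For $\Gamma_1$ we have $K_{a,b}\lesssim(1+w/a)(1+w/b)$, which gives $W\lesssim w^2$. By (2.1) and Proposition 2.6, $\delta\asymp w^2$.

For $\Gamma_2$, let $h$ vanish on the $w\times w$ cells that touch the border and be nondecreasing in both coordinates within each other cell. Then $F(h)=\sum_eD_eh=0$. So $T$ contains a product of $(w-2)^2$ copies of $\mathcal M_w$, and

$$w^2(\log w)^{7/2}\lesssim(w-2)^2\,\delta(\mathcal M_w)\le\delta\lesssim w^2(\log w)^{7/2}.$$

This proves both parts, as (b) is trivial for $w<4$. ∎

*Proof of Theorem 2.5.* We have $\lambda^\circ\lesssim\sqrt n$. So some $2^j$ on the grid lies in $[\lambda^\circ,2\lambda^\circ]$, unless $n$ is bounded, in which case we take $j=0$. By Lemma 5.1 and (2.1), or Proposition 2.7 when $j=0$,

$$\mathbb E\|\hat\theta_{(j)}-\theta^*\|^2\lesssim\sigma^2(\Phi+K^+).$$

The matrices $y^+$ and $y^-$ are independent. Let $G$ be the largest absolute inner product of $(y^--\theta^*)/\sigma$ with the unit vectors in the directions $\hat\theta_{(i)}-\hat\theta_{(j)}$. Conditioning on $y^+$ gives $\mathbb EG^2\lesssim\operatorname{Log}\operatorname{Log}N\lesssim\Phi$. The definition of $\tilde\theta$ implies

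$$\|\tilde\theta-\theta^*\|^2\le\|\hat\theta_{(j)}-\theta^*\|^2+2\sigma G\,\|\tilde\theta-\hat\theta_{(j)}\|.$$

Hence $\|\tilde\theta-\theta^*\|\le\|\hat\theta_{(j)}-\theta^*\|+2\sigma G$, and the first claim follows. On $\Theta(k,\rho)$, the bounds on $A,P,K$ above give $\Phi+K^+\lesssim(\rho k)^{3/4}N^{1/4}$. ∎

## 6. Proof of Proposition 2.6

### 6.1 The smallest subgradient

Let $v_0$ be the element of least norm in $\partial\mathrm{TV}(\theta)$. Then $F(-v_0)=-\|v_0\|^2$. The next lemma shows that the horizontal and vertical parts of a subgradient cannot cancel substantially. Its proof adapts a classical device for sums of monotone operators (see Brezis, 1973).

**Lemma 6.1.** $\|v_0\|^2\ge A$.

*Proof.* Let $\varphi(x)=\sqrt{x^2+\varepsilon^2}$, and let $\zeta_\varepsilon$ minimize $\frac12\|\zeta-\theta\|^2+t\sum_e\varphi(D_e\zeta)$. With $D_1,D_2$ the horizontal and vertical difference operators,

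$$(\theta-\zeta_\varepsilon)/t=g_1+g_2,\qquad g_i=D_i^\top\varphi'(D_i\zeta_\varepsilon).$$

The two operators act on different coordinates, so

$$\langle g_1,g_2\rangle=\big\langle D_2\varphi'(D_1\zeta_\varepsilon),\,D_1\varphi'(D_2\zeta_\varepsilon)\big\rangle\ge0.$$

The inequality holds because $\varphi'$ is increasing: on each $2\times2$ block, both factors have the sign of $D_1D_2\zeta_\varepsilon$.

As $\varepsilon\to0$, $\zeta_\varepsilon$ tends to the minimizer $\zeta_0$ for $\varphi=|\cdot|$. It satisfies

$$\|\theta-\zeta_0\|^2\le t\,(\mathrm{TV}(\theta)-\mathrm{TV}(\zeta_0))\le t\|v_0\|\,\|\theta-\zeta_0\|.$$

Fix $t$ so small that $D_e\zeta_0$ has sign $s_e$ on every jump. Then $\varphi'(D_e\zeta_\varepsilon)\to s_e$ on jumps. So the sum of $g_1$ over a horizontal run $I$ tends to $s^-(I)-s^+(I)$, and likewise for $g_2$ on vertical runs. The Cauchy–Schwarz inequality on each run gives

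$$A\le\liminf_{\varepsilon\to0}\big(\|g_1\|^2+\|g_2\|^2\big)\le\|\theta-\zeta_0\|^2/t^2\le\|v_0\|^2.\qquad∎$$

Testing $d_\lambda$ with $h=-v_0/\|v_0\|$ now gives $\delta_\lambda\ge\lambda^2A$.

More generally, suppose a random $h$ satisfies $\|h\|\le\alpha$ and $F(h)\le\beta$ almost surely, and $\mathbb E\langle Z,h\rangle\ge\gamma$, for constants $\alpha,\beta,\gamma>0$. Then $h-\beta v_0/\|v_0\|^2$ lies in $T$, and therefore

$$\sqrt\delta\ge\frac{\gamma}{\alpha+\beta/\sqrt A},\qquad\sqrt{\delta_\lambda}\ge\frac{\gamma-\lambda\beta}\alpha.\tag{6.1}$$

### 6.2 Three families of test directions

**Corners.** By Lemma 8.1(b), each corner has a pixel $p$ that is strictly above, or strictly below, both of its neighbors in the block. Moving $p$ toward them decreases two terms of TV and increases at most two, at the same rate. So $F(\pm\mathbf 1_p)\le0$ for one choice of sign. A pixel lies in at most four blocks. Hence $T$ contains an orthant of dimension at least $K/4$, and $\delta_\lambda\ge\delta\ge K/8$.

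**Sides.** By symmetry, assume that at least $P/2$ jumps are horizontal edges. Link two of these if they belong to a common $2\times2$ block that is not a corner. This arranges them into vertical strings, with $s_e$ constant on each. A string shorter than $n$ ends at a corner, so there are at most $2K$ such strings.

For $m\le n$, the strings therefore contain at least $P/(4m)-2K$ disjoint groups of $m$ consecutive edges. Either $K\ge P/(16m)$, or we can select $M=\lceil P/(8m)\rceil$ groups. In the first case the corner bound already gives $\delta\gtrsim P/m$.

In the second case, let $B$ be the set of left endpoints of a selected group and $s_B$ its sign. Then $F(s_B\mathbf 1_B)\le-m+m+2=2$. Thus

$$h=\sum_Bs_B\mathbf 1_B\,\mathbb I\{s_BZ(B)>0\}$$

satisfies the conditions for (6.1) with $\alpha=\sqrt{Mm}$, $\beta=2M$ and $\gamma=M\sqrt{m/2\pi}$. We make two choices of $m$.

- Take $m=\lceil\sqrt{P/A}\rceil$, which is at most $n$. Then $M\lesssim mA$, and in both cases $\delta\gtrsim P/m\asymp\sqrt{AP}$.
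- Take $m=\lceil32\pi\lambda^2\rceil$. If $m\le n$, then $\lambda\beta\le\gamma/2$, and in both cases $\delta_\lambda\gtrsim P/\lambda^2$. If $m>n$, then $P/\lambda^2\lesssim n\lesssim\lambda^2A\le\delta_\lambda$.

**Bulk.** Take $M$ disjoint $a\times a$ squares. Let $h$ be the indicator of the union of their maximizing lower sets from Lemma 4.2. Since $F\le\mathrm{TV}$, we may use

$$\alpha=a\sqrt M,\qquad\beta=4aM,\qquad\gamma=cMa\operatorname{Log}^{3/4}a.$$

With $q=\lceil\sqrt{A/8}\rceil\le n$, $M=q^2$ and $a=\lfloor n/q\rfloor$, (6.1) gives $\delta\gtrsim A\operatorname{Log}^{3/2}(N/A)$.

Next let $a$ be the least integer with $c\operatorname{Log}^{3/4}a\ge4\lambda+1$, so that $a^2\le e^{C\lambda^{4/3}}$. If $a\le n$, take $M=\lfloor n/a\rfloor^2$ to get $\delta_\lambda\ge M\gtrsim Ne^{-C\lambda^{4/3}}$. If $a>n$, then $Ne^{-C\lambda^{4/3}}\le1\le\delta_\lambda$.

Together these bounds prove Proposition 2.6. ∎

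## 7. Proof of Proposition 2.7

### 7.1 Informal Roadmap

Lemma 4.1 bounds the noise by a weighted total variation of $h$. We first show that $\lambda F(h)$ controls any weighted variation whose weights vanish on the jumps, at a cost given by an energy of the weights. Far from the jumps, constant weights suffice. Near the jumps we use a partition into rectangles of varying shapes. Each rectangle costs $\mu_R^2$, whatever its shape, so the problem reduces to counting rectangles.

For bounded $\lambda$ the proposition follows from $\delta_\lambda\lesssim N(1+\lambda^2)$. We therefore assume $\lambda\ge\lambda_0$, a large universal constant. Put

$$\ell=\lceil\lambda^4\rceil,\qquad B=\lambda^2A+P/\lambda^2.$$

Let $\mathcal J$ be the set of endpoints of jumps. Let $U$ be the set of points of $\mathbb Z^2$ within $\ell^\infty$ distance $\ell$ of $\mathcal J$. By Lemma 8.2(b),

$$|U|\lesssim\ell^2(P/\ell+A)\le\ell^2B/\lambda^2.\tag{7.1}$$

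### 7.2 Weighted variation

For weights $\kappa$ on the edges of $\mathbb Z^2$, define $\mathcal E(\kappa)=\sum(\kappa_e-\kappa_{e'})^2$, summing over pairs of consecutive *collinear* edges. No regularity is required in the transverse direction. The interpolation of signs below is in the spirit of Dalalyan et al. (2017) and Ortelli and van de Geer (2021).

**Lemma 7.1.** *If $0\le\kappa\le\lambda$ and $\kappa$ vanishes on jumps, then for all $h$,*

$$\sum_e\kappa_e|D_eh|\le\lambda F(h)+2\big(\lambda^2A+\mathcal E(\kappa)\big)^{1/2}\|h\|.$$

*Proof.* Set $u_e=s_e$ on jumps and $u_e=0$ on edges leaving the grid, and interpolate linearly along each run. Then $|u|\le1$. With $z_e=(\lambda-\kappa_e)u_e$, an edge by edge comparison gives

$$\lambda F(h)\ge\sum_e\kappa_e|D_eh|+\langle D^\top z,h\rangle.$$

At a pixel of a horizontal run $I$, with incoming edge $e$ and outgoing edge $e'$,

$$D_1^\top z=(\lambda-\kappa_e)\frac{s^-(I)-s^+(I)}{|I|}+(\kappa_{e'}-\kappa_e)u_{e'}.$$

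The same holds vertically. Squaring and summing gives $\|D^\top z\|^2\le4(\lambda^2A+\mathcal E(\kappa))$. ∎

### 7.3 A partition adapted to the jumps

For an $a\times b$ rectangle $R=I\times J$, let $R^t$ be the rectangle obtained by extending it by $ta$ columns and $tb$ rows on each side, within the grid. Call $R$ *clear* if both of the following hold:

- $a=1$, or $R^1$ contains no horizontal jump edge;
- $b=1$, or $R^1$ contains no vertical jump edge.

Subrectangles of clear rectangles are clear.

**Lemma 7.2.** *There is a family $\mathcal R$ of disjoint clear rectangles, with sides at most $\ell$, that covers $U\cap L_n$ and satisfies*

$$\mu_R\max\big(\sqrt{a/b},\sqrt{b/a}\big)\le\lambda/2\ \text{ for every }R\in\mathcal R,\qquad\sum_{R\in\mathcal R}\mu_R^2\lesssim B+W.$$

*Proof.* Halve $[n]$ repeatedly into nearly equal intervals, leaving singletons intact. A parent is at most three times as long as its child. Only boundedly many lengths occur in each dyadic range, so sums over lengths behave like sums over powers of two. The *$m$-cells* are the products of two intervals from the first generation whose lengths are all at most $m$. Their sides lie in $[(m\wedge n)/3,\,m]$, and their aspect ratio is at most $2$.

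**The splitting scheme.** A *vertical wall* of $R$ is a pair of adjacent columns of $R^1$ with a jump between them in every row of $R^1$. Horizontal walls are defined symmetrically. Take as roots the $\ell$-cells that meet $U$. To each rectangle, apply the first applicable rule:

1. If $a\ge2$ and $R$ has a vertical wall, halve $I$.
2. If $b\ge2$ and $R$ has a horizontal wall, halve $J$.
3. If $R$ is not clear, halve a longest side.
4. Otherwise stop, and call $R$ a leaf.

Giving priority to walls parallels the use of free cuts in binary space partitions (Paterson and Yao, 1992). The leaves are disjoint and clear, and they cover $U\cap L_n$.

**Step 1: if $R$ is split and neither $I$ nor $J$ is a side of a root, then $R^5$ contains a corner.** Suppose not. By Lemma 8.1(a), $R^5$ contains jumps of only one orientation, and each extends across all of $R^5$. So $R$ is split by rule 1 or rule 2.

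If it is rule 1, consider the ancestor $I'\times\hat J$ at which $J$ was created by halving $\hat J$. The rows of its enlargement are among the rows of $R^5$, and $I'\supset I$. So it has a vertical wall, and rule 1 would have halved $I'$ instead. This is a contradiction.

If it is rule 2, consider the ancestor $\hat I\times J'$ at which $I$ was created. By the same reasoning it has a horizontal wall, so it can have been split in $\hat I$ only by rule 1. Its vertical wall then puts a horizontal jump edge inside $R^5$. But $R^5$ already contains a vertical jump edge, again a contradiction.

**Step 2: thin leaves.** Let $R$ be a leaf with $b>3a$. Then $I$ is not a side of a root. The ancestor $\hat I\times J'$ at which $I$ was created has $|\hat I|\le3a<|J'|$, so it was split by rule 1. Hence every row of $R$ has a horizontal jump edge within distance $5a$ of $R$. A given edge serves boundedly many disjoint leaves of width $a$. So, for each $a$,

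$$\sum_{\text{leaves of width }a\text{ and height }b>3a}b\ \lesssim\ P.\tag{7.2}$$

**Step 3: counting leaves.** Let $\nu(a,b)$ be the number of $a\times b$ leaves. Steps 1 and 2 are symmetric in their conclusions, so we treat $a\le b$.

Every leaf lies within distance $Cb$ of $\mathcal J$. Lemma 8.2(b) when $b\le3a$, and (7.2) otherwise, give

$$\nu(a,b)\lesssim P/b+A\,\mathbb I\{b\le3a\}.$$

If $b<(\ell\wedge n)/9$, Step 1 applies to the parent of the leaf. The leaf is then within $Ca$ columns and $Cb$ rows of a corner, so $\nu(a,b)\lesssim K_{a,b}$. Also $\nu(a,b)\le N/(ab)$ always. Consequently

$$\sum_{a\le b}\nu(a,b)\,\mu(a)^2\lesssim W+A\operatorname{Log}^{5/2}\ell+\sum_{b\ge(\ell\wedge n)/9}\ \sum_{a\le b}\min\Big(\frac Pb,\frac N{ab}\Big)\mu(a)^2.$$

The middle term is $\lesssim\lambda^2A$. The last sum involves boundedly many values of $b$. If $\ell\le n$, it is $\lesssim(P/\ell)\operatorname{Log}^{5/2}\ell\lesssim P/\lambda^2$. If $\ell>n$, then $b\asymp n$, and it is

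$$\lesssim\sum_a\sqrt{P/a}\,\mu(a)^2\lesssim\sqrt P\le B.$$

**Step 4: limiting the aspect ratio.** Let $\beta(a)=a\lambda^2/(4\mu(a)^2)$. Since $\lambda\ge\lambda_0$, we have $\beta(a)\ge8a$ for $a\le\ell$. Cut each leaf with $b>\beta(a)$ into at most $Cb/\beta(a)$ pieces of width $a$ and heights in $[a,\beta(a)]$. Treat wide leaves symmetrically. The resulting family satisfies the first requirement. By (7.2), the new pieces add at most

$$C\sum_a\frac{P}{\beta(a)}\,\mu(a)^2\lesssim\frac P{\lambda^2}\sum_a\frac{\mu(a)^4}a\lesssim\frac P{\lambda^2}$$

to the sum of the $\mu_R^2$. ∎

### 7.4 Concluding the proof

Define $\chi(p)=\min(1,\operatorname{dist}_\infty(p,\mathcal J)/\ell)$ on $\mathbb Z^2$, and write $h=\chi h+(1-\chi)h$.

**Far from the jumps.** Let $m$ be the largest integer with $\sqrt2\,\mu(m)\le\lambda/2$, so that $m\ge e^{c\lambda^{4/3}}$. There are at most $C(1+N/m^2)$ $m$-cells. Apply Lemma 4.1 on each and use the Cauchy–Schwarz inequality to get

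$$\langle Z,\chi h\rangle\le\tfrac\lambda2\mathrm{TV}(\chi h)+\Xi_1\|h\|,\qquad\mathbb E\,\Xi_1^2\lesssim\lambda^2+Ne^{-c\lambda^{4/3}},$$

where $\Xi_1$ does not depend on $h$. Let $\chi_e$ be the smaller value of $\chi$ at the endpoints of $e$. By (7.1),

$$\mathrm{TV}(\chi h)\le\sum_e\chi_e|D_eh|+\frac4\ell\sum_{p\in U\cap L_n}|h(p)|\le\sum_e\chi_e|D_eh|+\frac{C\sqrt B}\lambda\|h\|.$$

The weights $\kappa^{\rm far}_e=\lambda\chi_e/2$ vanish on jumps and satisfy $\mathcal E(\kappa^{\rm far})\lesssim\lambda^2|U|/\ell^2\lesssim B$.

**Near the jumps.** For an $a\times b$ rectangle $R\in\mathcal R$ with $a\ge2$, give each horizontal edge in the rows of $R$ the weight

$$\kappa^R_e=\mu_R\sqrt{a/b}\;(1-t_e/a)_+.$$

Here $t_e$ is the distance from the midpoint of $e$ to the convex hull of $R$. If $b\ge2$, define weights on the vertical edges in the columns of $R$ symmetrically. All other weights are zero.

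Since $R$ is clear, $\kappa^R$ vanishes on jumps. It is at most $\lambda/2$ by Lemma 7.2. Its horizontal energy is at most $Cb\cdot a\cdot(\mu_R\sqrt{a/b}/a)^2=C\mu_R^2$, and likewise vertically. Therefore $\kappa^{\rm near}=\max_R\kappa^R$ satisfies

$$\mathcal E(\kappa^{\rm near})\le\sum_R\mathcal E(\kappa^R)\lesssim B+W.$$

The function $(1-\chi)h$ is supported on the union of $\mathcal R$. As $\chi$ is $(1/\ell)$-Lipschitz and $a\le\ell$,

$$\sqrt{a/b}\;\mathrm{TV}_1((1-\chi)h;R)\le\sqrt{a/b}\;\mathrm{TV}_1(h;R)+\|h\|_R,$$

and similarly for $\mathrm{TV}_2$. Lemma 4.1, applied on the disjoint rectangles of $\mathcal R$, gives

$$\langle Z,(1-\chi)h\rangle\le\sum_e\kappa^{\rm near}_e|D_eh|+\Xi_2\|h\|,\qquad\Xi_2^2=\sum_R(3\mu_R+\eta_R)^2.$$

By Lemma 7.2, $\mathbb E\,\Xi_2^2\lesssim B+W$.

Finally, apply Lemma 7.1 with $\kappa=\kappa^{\rm far}+\kappa^{\rm near}\le\lambda$. For all $h$,

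$$\langle Z,h\rangle-\lambda F(h)\le\big(C\sqrt{B+W}+\Xi_1+\Xi_2\big)\|h\|.$$

Take the supremum over $\|h\|\le1$, square, and take expectations. ∎

## 8. Appendix

### 8.1 Some auxiliary results

**Lemma 8.1.** *(a) In a rectangle containing no corner, all jump edges have the same orientation. Each horizontal jump is repeated in every row, and each vertical jump in every column.*

*(b) Every corner has a pixel whose value is strictly above, or strictly below, the values of both its neighbors in the block.*

*Proof.* (a) A block that contains a horizontal jump and is not a corner has two constant columns. So the jump propagates through all rows, and the two adjacent columns are constant. Symmetrically, a vertical jump produces two distinct constant rows. These two conclusions are incompatible.

(b) Otherwise the maximum and the minimum of the block are each attained at two adjacent pixels. The block then consists of two constant rows or two constant columns, so it is not a corner. ∎

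**Lemma 8.2.** *Let $\theta$ be nonconstant.*

*(a) $K\le P$ and $2\le A\le4P\le8N$.*

*(b) For every integer $r\ge1$, the set $\mathcal J$ can be covered by at most $C(P/r+A)$ squares of side $r$.*

*Proof.* Call a nonempty set $G$ a *plateau* if it satisfies three conditions: $\theta$ is constant on $G$; the neighbors outside $G$ are all strictly lower or all strictly higher; and $G$ contains no full row or column. Every run meeting a plateau lies inside it and contributes at least $1/|I|$ to $A$. If $G$ meets $i$ rows and $j$ columns, its runs therefore contribute at least $i/j+j/i\ge2$.

(a) Each corner contains at least two jumps and each jump lies in at most two blocks, so $K\le P$. Each jump ends two runs, so $A\le4P$, and $P\le2N$.

A nonconstant row contributes at least $2/n$ to $A$. So $A\ge2$ if no row is constant, and likewise if no column is constant. Otherwise a constant row and a constant column share a value. The maximum or the minimum of $\theta$ differs from this value, and the set where it is attained is a plateau.

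(b) Take a maximal subset of $\mathcal J$ with pairwise $\ell^\infty$ distances greater than $2r$. It suffices to bound its size. If $n\le2r+1$, it has one point. Otherwise, for each of its points $p$ and each $1\le t\le r$, the grid pixels at distance exactly $t$ from $p$ form a nonempty connected set $S_t$.

If $\theta$ is nonconstant on every $S_t$, then the ball of radius $r$ around $p$ contains at least $r$ jumps. If $\theta$ is constant on some $S_t$, note that it is not constant on the ball of radius $t$, because $p\in\mathcal J$. Its maximum or minimum over that ball is then attained only off $S_t$, on a plateau.

The balls are disjoint. So there are at most $P/r$ points of the first kind and at most $A/2$ of the second. ∎
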